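\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathpazo,booktabs,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\RNC}{\ensuremath{\mathbf{RNC}}}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

\title{Parallel Approximate Counting and Sampling\\ at the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

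\begin{document}
\maketitle

\begin{abstract}
For anti-ferromagnetic $2$-spin systems, approximate counting is intractable beyond the tree uniqueness threshold, and it has efficient parallel (\RNC) algorithms at any fixed distance inside it. At the threshold itself, polynomial-time algorithms are known, but they have not been parallelized. Correlations there decay only polynomially, and the Glauber dynamics can need $\Omega(\sqrt n)$ updates per vertex.

We show that approximate counting and sampling are in \RNC{} at the threshold. For the hard-core model with any fugacity $\lambda\le\lambda_c(\Delta)$, we estimate the partition function to relative error $\eps$ in $O(\log^2(n/\eps))$ depth using $(n/\eps)^{O(1)}$ processors, with constants independent of $\lambda$ and $\Delta$. The method extends to all critical anti-ferromagnetic $2$-spin systems and completes a dichotomy: on $\Delta$-regular graphs, every anti-ferromagnetic $2$-spin system either has an \RNC{} approximation scheme or is $\mathbf{NP}$-hard to approximate. The main tool is a non-adaptive algorithm that estimates the root marginal of a critical tree, of any depth and degree, by inspecting $\eps^{-O(1)}$ of its nodes.
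\end{abstract}

\section{Introduction}

Approximate counting is one of the few areas in which the boundary of polynomial-time computation can be located exactly. For the hard-core model and its relatives, this boundary is the uniqueness threshold of the infinite regular tree \cite{Wei06,LLY13,SS14,GSV16}, and the threshold itself lies on the tractable side \cite{CCYZ25,CJMYZ26}. We prove that efficient \emph{parallel} computation has the same boundary.

Formally, let $G=(V,E)$ have $n$ vertices and $m$ edges. An \emph{anti-ferromagnetic $2$-spin system} has parameters $0\le\gamma_1\le\gamma_2$ and $\lambda>0$, with $\gamma_2>0$ and $\gamma_1\gamma_2<1$. Its Gibbs distribution on $\{-1,+1\}^V$ is
\[
\mu(\sigma)=\lambda^{n_+(\sigma)}\gamma_1^{m_+(\sigma)}\gamma_2^{m_-(\sigma)}/Z .
\]
Here $n_+$ counts vertices of spin $+1$, $m_\pm$ counts edges whose endpoints both have spin $\pm1$, and $Z$ is the \emph{partition function}.

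Fix a degree bound $\Delta\ge3$ and put $d=\Delta-1$. The map $T_d(x)=\lambda\bigl(\frac{\gamma_1x+1}{x+\gamma_2}\bigr)^d$ has a unique positive fixed point $\hat x$, and the \emph{gap} of the system is $1-|T_d'(\hat x)|$. The system is \emph{critical} if its gap is zero. For example, the \emph{hard-core model} $(\gamma_1,\gamma_2)=(0,1)$ counts weighted independent sets, and it is critical at
\[
\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta .
\]
We call $G$ \emph{admissible} if its degrees are at most $\Delta$ and, in case $\gamma_2>1$, it is $\Delta$-regular.

Harris, Kolmogorov, Liu, Yin and Zhang \cite{HKLYZ26} obtained work-efficient \RNC{} counting algorithms on admissible graphs for every fixed positive gap. They combine a parallel annealing reduction with the algorithm of Liu and Yin \cite{LY22}, which simulates $T$ steps of the Glauber dynamics in depth roughly $T/n$. This approach cannot reach the threshold. The critical dynamics does mix in polynomial time \cite{CCYZ25,CJMYZ26,JLY26}, but for the hard-core model it can require $\Omega(n^{3/2})$ steps \cite{JLY26}, so the resulting depth bound is $\Omega(\sqrt n)$.

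\subsection{Estimating a Marginal at the Threshold}

We work instead on Weitz's self-avoiding walk tree \cite{Wei06}, whose root has the same marginal as a given vertex of $G$. This tree is exponentially large, but any one of its nodes can be inspected quickly. Each node has an \emph{address}, the sequence of child indices leading to it from the root. A \emph{probe} of an address reveals whether the node exists and whether, and to which spin, it is pinned.

Weitz's algorithm reads every node down to a fixed depth. The randomized versions in \cite{AFFGW25,CCLZ26} and the deterministic compression method of \cite{YZ26} are faster, but they also assume a positive gap. At the threshold, the influence of depth $t$ decays only like $t^{-1/2}$. To reach error $\eps$, truncation therefore reads $d^{\Theta(1/\eps^2)}$ nodes.

Our main technical result replaces this exponential by a polynomial. It also uses no adaptivity: all addresses are chosen before any answer is seen.

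\begin{theorem}\label{thm:probe}
Consider a fixed critical system, or the hard-core model with $\lambda_c(\Delta)/2\le\lambda\le\lambda_c(\Delta)$. There is a non-adaptive algorithm that estimates the root marginal of the self-avoiding walk tree of any admissible graph, under any pinning, to additive error $\eps$ with probability at least $3/4$ using $\eps^{-O(1)}$ probes. For the hard-core model the exponent is an absolute constant.
\end{theorem}

The proof rests on one feature of the critical recursion: wherever it fails to contract, it is close to linear. A linear recursion can be evaluated along random paths, however long they are. We therefore solve the recursion by Newton's method, while lowering an artificial damping parameter along a static schedule of $O(\log(1/\eps))$ steps. Each step is an expectation over a random path. Estimating these nested expectations one by one would cost a quasi-polynomial number of probes. We normalize them so that each step raises the cost by only a constant factor.

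Several ingredients are borrowed. The schedule is modeled on path-following interior-point methods \cite{NN94}, and solving linear equations by random paths goes back to von Neumann and Ulam. Multilevel Monte Carlo is due to Heinrich and Giles \cite{Hei01,Gil08}, and it has been applied to repeatedly nested expectations in \cite{EHJK21,SW23}. Our coordinates are a perturbation of the potential function of \cite{LLY13}. Measuring errors in an $\ell_q$ norm over the children follows \cite{SSSY17}.

\subsection{Applications to Parallel Counting and Sampling}

Since the probes are non-adaptive, they can all be answered at once. This leads to the following results. Depth refers to a randomized PRAM with words of $O(\log(n/\eps))$ bits, and $\eps\in(0,1/2)$.

\begin{theorem}\label{thm:hardcore}
Given a graph of maximum degree at most $\Delta$ and a fugacity $\lambda\le\lambda_c(\Delta)$, there are algorithms for the hard-core model, using $(n/\eps)^{O(1)}$ processors, that
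\begin{itemize}[itemsep=0pt]
\item estimate $Z$ to relative error $\eps$ with probability at least $3/4$, in $O(\log^2(n/\eps))$ depth;
\item sample within total variation distance $\eps$ of $\mu$, in $O(\log^4(n/\eps))$ depth.
\end{itemize}
All constants are absolute. In particular, $\Delta$ and $\lambda$ may depend on $n$.
\end{theorem}

\begin{theorem}\label{thm:twospin}
Fix $\Delta\ge3$ and an anti-ferromagnetic $2$-spin system with algebraic parameters and nonnegative gap. On admissible graphs, both conclusions of Theorem~\ref{thm:hardcore} hold, with constants depending on $\Delta$ and the system.
\end{theorem}

When the gap is negative, there is no FPRAS on $\Delta$-regular graphs unless $\mathbf{NP}=\mathbf{RP}$ \cite{SS14,GSV16}. So no parameter values remain unclassified.

\begin{corollary}
Assume $\mathbf{NP}\ne\mathbf{RP}$. For every $\Delta\ge3$ and every anti-ferromagnetic $2$-spin system with algebraic parameters, the partition function on $\Delta$-regular graphs has an FPRAS if and only if it has an \RNC{} approximation scheme.
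\end{corollary}

Table~\ref{tab} summarizes the situation for the hard-core model.

\begin{table}[h]
\caption{Approximate Counting for the Hard-core Model ($\delta>0$ is fixed)}\label{tab}
\centering\small\smallskip
\begin{tabular}{cccc}
\toprule
Result & Fugacity & Depth & Processors\\
\midrule
\cite{YZ26} (deterministic) & $\le(1-\delta)\lambda_c$ & $(n/\eps)^{O_\delta(1)}$ & $1$\\
\cite{HKLYZ26} & $\le(1-\delta)\lambda_c$ & $O_\delta(\log^2(n/\eps))$ & $\tilde O_\delta(mn\eps^{-2})$\\
\cite{CCYZ25,JLY26} & $\lambda_c$ & $(n/\eps)^{O(1)}$ & $1$\\
This paper & $\le\lambda_c$ & $O(\log^2(n/\eps))$ & $(n/\eps)^{O(1)}$\\
\bottomrule
\end{tabular}
\end{table}

Our algorithms are not work-efficient: the exponent of the processor count is large, and we have not optimized it. We also do not treat fugacities that approach $\lambda_c$ from above as $n$ grows, for which \cite{JLY26} give sequential algorithms.

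\subsection{Roadmap}

Section~\ref{sec:newton} develops the multilevel estimator and uses it to solve \emph{semilinear} recursions, in which a node depends only on one weighted average of its children. Section~\ref{sec:critical} reduces the critical recursion to $O(\log\log(1/\eps))$ semilinear ones. Section~\ref{sec:app} derives the counting and sampling algorithms. Appendix~\ref{app:facts} checks the required facts about $2$-spin systems, and Appendix~\ref{app:impl} covers the parallel implementation.

Throughout, $c$ and $C$ denote positive constants that may change between occurrences. They depend only on the constant $A$ in Definition~\ref{def:semi} or~\ref{def:damped}, and never on the tree or otherwise on $d$.

\section{The Multilevel Estimator and the Newton Schedule}\label{sec:newton}

A \emph{tree} is a finite prefix-closed set of words over $\{1,\dots,d\}$. Each node $s$ is either a \emph{leaf}, which carries a real value, or \emph{internal}, with children $s1,\dots,sd$. Probing a word reveals whether it is a leaf, an internal node or neither, together with its value if it is a leaf. For a function $f$ on nodes, $\E_sf$ and $\Var_sf$ denote the mean and variance of $f(si)$ for uniform $i$.

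Fix constants $r\in(1,2]$ and $B=1+\lceil2r/(r-1)\rceil$. The value of $r$ is chosen just before \eqref{eq:r}.

\begin{definition}
Let $f(\xi)$ be a number that depends on the tree and on an argument $\xi$ consisting of words and real numbers. An \emph{estimator} for $f$ with \emph{scale} $\omega(\xi)\ge0$ and \emph{cost} $K\ge1$ takes $\xi$ and an accuracy $\alpha\in(0,1]$, performs at most $K\alpha^{-B}$ operations, and returns a number within $\alpha\,\omega(\xi)$ of $f(\xi)$ with probability at least $3/4$. The probed words may depend only on $\alpha$, the words in $\xi$, and the random bits.
\end{definition}

An operation is a probe, a random choice of a word or index, or an evaluation of a fixed function of $O(1)$ numbers. The scale may depend on the tree, and the algorithm does not need to know it. A quantity defined only at internal nodes is taken to be zero elsewhere, and one extra probe detects this case. The failure probability can be lowered to $p$ by taking the median of $O(\log(1/p))$ runs.

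\begin{fact}\label{fact:rules}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For $R\ge1$, an estimator with scale $\omega$ and cost $K$ gives one with any scale $\omega'\ge\omega/R$ and cost $R^BK$.
\item Let $f_1,\dots,f_k$, with $k=O(1)$, have estimators with scales $\omega_i$ and cost $K$. Let $H(\xi,y_1,\dots,y_k)$ be a known function, or have an estimator with scale $\omega(\xi)$ and cost $K$. Suppose that for every $\alpha\le c$,
\[
|y_i-f_i|\le\alpha\omega_i\ \text{ for all }i\quad\Longrightarrow\quad|H(\xi,y)-H(\xi,f)|\le C\alpha\omega .
\]
Then $H(\xi,f)$ has an estimator with scale $\omega$ and cost $O(K)$.
\end{enumerate}
\end{fact}
\begin{proof}
For (a), run the estimator with accuracy $\alpha/R$. For (b), estimate each $f_i$ with accuracy $c\alpha$, and evaluate $H$ at the results using fresh randomness. Give each call a small constant failure probability. The probes for $H$ do not depend on its real arguments, so they can be chosen in advance.
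\end{proof}

Estimates are always clipped to the domain of the function that receives them.

\subsection{Estimating an Expectation}

Averaging $\alpha^{-2}$ independent estimates would raise the exponent $B$ at every level of nesting. Algorithm~\ref{alg:ml} avoids this by taking many rough estimates and few precise ones.

\begin{algorithm}[h]
\DontPrintSemicolon
Set $T=\lceil\log_2(2/\alpha)\rceil$ and $N_j=N\,2^{(B-1)(T-j)}$, where $N$ is a large constant\;
Let $\hat Y_0=0$. For $j\ge1$, let $\hat Y_j$ be the estimator for $Y$ with accuracy $2^{-j}$ and failure probability at most $2^{j-T}/(100N_j)$\;
\For{$j=1,\dots,T$}{Let $D_j$ be the mean of $N_j$ independent copies of $\hat Y_j(\pi)-\hat Y_{j-1}(\pi)$, each with a fresh $\pi$\;}
\Return $D_1+\dots+D_T$\;
\caption{${\tt Multilevel}(\alpha)$, an estimate of $\E[Y(\pi)]$}\label{alg:ml}
\end{algorithm}

\begin{lemma}\label{lem:ml}
Let $\pi$ be a random argument that can be drawn without probing the tree. Suppose that $Y$ has an estimator with scale $\omega$ and cost $K$, that $|Y|\le C\omega$, and that $\E[\omega(\pi)^r]\le\Omega^r$. Then $\E[Y(\pi)]$ has an estimator with scale $\Omega$ and cost $O(K)$.
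\end{lemma}
\begin{proof}
By Fact~\ref{fact:rules}(a) we may assume $|Y|\le\omega$. The estimator $\hat Y_j$ is called at most $2N_j$ times. So the number of operations is at most
\[
C\sum_{j\le T}N_j(T-j+1)K2^{jB}\le CK2^{TB}\le CK\alpha^{-B},
\]
and the probability that some call fails is at most $0.04$.

For the analysis, replace each $\hat Y_j$ by the nearest point of $[Y-2^{-j}\omega,\,Y+2^{-j}\omega]$. This changes nothing unless a call fails. The expectation of the output now telescopes to $\E[\hat Y_T]$, which is within $2^{-T}\Omega$ of $\E[Y]$. Each summand of $D_j$ has $L^r$ norm at most $3\cdot2^{-j}\Omega$. Independent centered variables satisfy $\E|\sum X_i|^r\le2\sum\E|X_i|^r$ \cite{vBE65}, so
\[
\sum_j\|D_j-\E D_j\|_r\le\sum_j12\cdot2^{-j}\Omega\,N_j^{1/r-1}\le24\,N^{1/r-1}\,2^{-T}\Omega .
\]
For large $N$, Markov's inequality puts the output within $2^{-T}\Omega$ of its expectation with probability at least $0.9$.
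\end{proof}

\subsection{The Newton Schedule}

\begin{definition}\label{def:semi}
A \emph{semilinear recursion} with constant $A\ge1$ has leaf values in $[-A,A]$ and the equation
\[
u(s)=h_s(Pu(s)),\qquad Pu(s):=\E_s[\ell u],
\]
at each internal node $s$. The weights satisfy $1/A\le\ell\le A$ and $\E_s\ell=1$. The function $h_s:\R\to\R$ has derivative $h_s'=-\ee^{-k_s}$, and for all $y\in\R$,
\begin{equation}\label{eq:semi}
|h_s(y)|,\ k_s(0),\ |k_s''(y)|\le A,\qquad h_s(y)^2+\Var_s\ell\le A\,k_s(y).
\end{equation}
\end{definition}

We call $k_s$ the \emph{damping}. It may vanish, so the recursion need not be a contraction. The goal of this section is the following.

\begin{theorem}\label{thm:semi}
Suppose that $\ell(s)$, $h_s(y)$ and $k_s(y)$ have estimators with scale $1$ and cost $K$. For each $\delta\in(0,1/2]$, there is a function $u$ with the prescribed leaf values such that $|u(s)-h_s(Pu(s))|\le C\delta$ at all internal nodes, and $u$ has an estimator with scale $1$ and cost $K\delta^{-C}$.
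\end{theorem}

We first record some consequences of \eqref{eq:semi}. Since $0\le k_s(y+t)\le k_s(y)+k_s'(y)t+At^2/2$ for all $t$, we have $(k_s')^2\le2Ak_s$. Hence
\begin{equation}\label{eq:smooth}
|h_s|,\ |h_s''|,\ |k_s'|\le C\sqrt{k_s},\qquad|h_s'''|\le C,\qquad\sqrt{\delta+k_s}\ \text{ is $C$-Lipschitz for all }\delta>0 .
\end{equation}
The bound on $h_s''$ is the sense in which weak damping forces near-linearity. We set $r=1+1/(8A)$. Jensen's inequality for the probability weights $\ell(si)/d$ then gives, for every $y$,
\begin{equation}\label{eq:r}
\E_s[\ell^r]\le(\E_s[\ell^2])^{r-1}\le\ee^{k_s(y)/8}.
\end{equation}

Algorithm~\ref{alg:newton} tracks the solution of $\ee^{\delta_j}u=h_s(Pu)$ as $\delta_j$ decreases, taking one Newton step for each $j$. Here $\kappa>0$ is a small constant. The algorithm only \emph{defines} a sequence of functions on the tree, which we will later estimate at a few nodes. For an iterate $u_j$ and an internal node $s$, write
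\[
y_j(s)=Pu_j(s),\qquad M_j(s)=\delta_j+k_s(y_j(s)),\qquad\rho_j(s)=h_s(y_j(s))-\ee^{\delta_j}u_j(s).
\]
Thus $M_j$ is the total damping and $\rho_j$ is the residual.

\begin{algorithm}[h]
\DontPrintSemicolon
Set $\delta_j=(1-\kappa^2)^j$ for $j\ge0$\;
Starting from zero at the internal nodes, iterate $u(s)\gets\ee^{-1}h_s(Pu(s))$ simultaneously at all of them, $\lceil C\log(1/\kappa)\rceil$ times. Call the result $u_0$\;
\For{$j=0,1,\dots$}{
\lIf{$\delta_j\le\delta$}{\Return $u_j$}
Let $v_j$ vanish at the leaves and satisfy $v_j=\ee^{-\delta_j}\rho_j-\ee^{-M_j}Pv_j$ at internal nodes\;
Set $u_{j+1}=u_j+v_j$\;}
\caption{${\tt NewtonSchedule}(\delta)$}\label{alg:newton}
\end{algorithm}

Put $w_j=Pv_j$. The definition of $v_j$ says that $\ee^{\delta_j}u_{j+1}=h_s(y_j)+h_s'(y_j)w_j$. Therefore $y_{j+1}=y_j+w_j$, and
\begin{align}
\rho_{j+1}&=h_s(y_j+w_j)-\ee^{-\kappa^2\delta_j}\bigl(h_s(y_j)+h_s'(y_j)w_j\bigr),\label{eq:rho}\\
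M_{j+1}-M_j&=k_s(y_j+w_j)-k_s(y_j)-\kappa^2\delta_j.\label{eq:M}
\end{align}

\begin{proposition}\label{prop:newton}
If $\kappa$ is small enough, then for all $j$ and at all internal nodes,
\[
|\rho_j|\le\kappa\delta_j\sqrt{M_j},\qquad|u_j|,\ M_j\le C,\qquad|v_j|,\ |w_j|\le\sqrt{\delta_j},\qquad M_{j+1}\ge M_j/8 .
\]
\end{proposition}
\begin{proof}
In this proof, $C$ does not depend on $\kappa$. The first bound holds for $j=0$, because the initial iteration is an $\ee^{-1}$-contraction in the maximum norm and $M_0\ge1$. Assume that it holds for $j$.

By \eqref{eq:smooth} we have $\sqrt{M_j}\le C(1+\|u_j\|_\infty)$. So $\|u_j\|_\infty\le A+C\kappa(1+\|u_j\|_\infty)$, which bounds $u_j$ and hence $M_j$. Since $\delta_j\le M_j\le C$,
\[
|\rho_j|\le\kappa\sqrt{\delta_j}\,M_j\le C\kappa\sqrt{\delta_j}\,(1-\ee^{-M_j}).
\]
Induction from the leaves now gives $|v_j|,|w_j|\le C\kappa\sqrt{\delta_j}$. By \eqref{eq:smooth}, the function $\sqrt{\delta_j+k_s}$ stays within a factor $2$ of $\sqrt{M_j}$ between $y_j$ and $y_{j+1}$. In particular $M_{j+1}\ge M_j/8$. Finally, Taylor's theorem in \eqref{eq:rho} gives
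\[
|\rho_{j+1}|\le C\sqrt{M_j}\,w_j^2+C\kappa^2\delta_j\sqrt{M_j}\le C\kappa^2\delta_j\sqrt{M_j}\le\kappa\delta_{j+1}\sqrt{M_{j+1}}.\qedhere
\]
\end{proof}

\subsection{Estimating the Newton Iterates}

Fix $\kappa$ as above. For a downward path $\pi=(s_0,\dots,s_t)$ of internal nodes, define
\[
L(\pi)=\sum_{i=1}^t\log\ell(s_i),\qquad\Sigma_j(\pi)=\sum_{i=0}^{t-1}M_j(s_i)\ \ge\ t\delta_j .
\]
A typical path will have about $1/\delta_j$ nodes, and we cannot afford to estimate $M_j$ at all of them. It turns out that $\Sigma_j$ is needed only to relative accuracy.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Let $u$ be the output of Algorithm~\ref{alg:newton}. Proposition~\ref{prop:newton} gives $|u-h_s(Pu)|\le C\delta$. We show by induction that there are estimators of cost $K_j=C^{j+1}K\delta^{-2B}$ for
\begin{equation}\label{eq:state}
u_j\text{ and }y_j\text{ with scale }\sqrt{\delta_j},\qquad\rho_j\text{ with scale }\delta_j\sqrt{M_j},\qquad\Sigma_j\text{ with scale }\Sigma_j .
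\end{equation}
This suffices, since the schedule has $O(\log(1/\delta))$ steps.

For $j=0$, a constant number of applications of Fact~\ref{fact:rules} and Lemma~\ref{lem:ml} give $u_0,y_0,\rho_0,M_0$ with scale $1$ and cost $O(K)$. Averaging over a uniform position on the path gives $\Sigma_0$ and $L$ with scale $t\le\Sigma_0$ and cost $O(K)$.

Now suppose that \eqref{eq:state} holds for some $j$ with $\delta_j>\delta$. By Fact~\ref{fact:rules}(a), at cost $O(K_j)$ we can also estimate $L$ with scale $\Sigma_j$, and $h_s,h_s',k_s$ with scale $\delta_j^{3/2}$.

\medskip\noindent\emph{The Newton step.}
From an internal node $s$, draw a path $\pi$ with uniform letters, whose length is $t$ with probability $p_t=(1-\ee^{-\delta_j/8})\ee^{-t\delta_j/8}$. Unrolling the definition of $v_j$ gives $v_j(s)=\E[Y(\pi)]$, where
\[
Y(\pi)=(-1)^t\,\ee^{-\delta_j}\,\ee^{L(\pi)-\Sigma_j(\pi)}\,\rho_j(s_t)/p_t
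\]
if $s_t$ is internal, and $Y(\pi)=0$ otherwise.

Let $\alpha\le1/8$. Errors of at most $\alpha\Sigma_j$ in $L$ and in $\Sigma_j$ change $\ee^{L-\Sigma_j}$ by at most
\[
2\alpha\Sigma_j\,\ee^{L-3\Sigma_j/4}\le C\alpha\,\ee^{L-\Sigma_j/2}.
\]
We also have $|\rho_j|\le\delta_j\sqrt{M_j}$ and $\delta_j/p_t\le C\ee^{\Sigma_j/8}$. So Fact~\ref{fact:rules}(b) gives an estimator for $Y$ with cost $O(K_j)$ and scale
\[
\omega(\pi)=\ee^{L(\pi)-3\Sigma_j(\pi)/8}\sqrt{M_j(s_t)},
\]
taken to be zero if $s_t$ is not internal. Moreover, $|Y|\le C\omega$. Since $p_t\le\delta_j$ and $\delta_jM_j^{r/2}\le\delta_j^{r/2}M_j$,
\[
\E[\omega^r]\le\delta_j^{r/2}\,U(s),\qquad\text{where }U(s)=\sum_{t\ge0}\E\bigl[\ee^{rL-3\Sigma_j/8}M_j(s_t)\bigm|\text{length }t\bigr].
\]
The function $U$ vanishes at the leaves. At internal nodes, \eqref{eq:r} gives
\[
U(s)=M_j(s)+\ee^{-3M_j(s)/8}\,\E_s[\ell^rU]\le M_j(s)+\ee^{-M_j(s)/4}\max_iU(si).
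\]
As $M_j\le C(1-\ee^{-M_j/4})$, induction from the leaves shows that $U\le C$. Lemma~\ref{lem:ml} now gives $v_j$ with scale $\sqrt{\delta_j}$ and cost $O(K_j)$. Since $|v_j|\le\sqrt{\delta_j}$, a second application gives the same for $w_j=\E_s[\ell v_j]$. Adding these to $u_j$ and $y_j$ gives $u_{j+1}$ and $y_{j+1}$.

\medskip\noindent\emph{The residual.}
Regard the right side of \eqref{eq:rho} as a function of $(y,w)$ on the box $|y-y_j|\le\sqrt{\delta_j}$, $|w|\le2\sqrt{\delta_j}$. By \eqref{eq:smooth}, its $y$-derivative is $O(w^2+\delta_j)=O(\delta_j)$ and its $w$-derivative is $O(\sqrt{\delta_jM_j})$. So errors of $\alpha\sqrt{\delta_j}$ in $y_j$ and $w_j$ change it by $O(\alpha\delta_j\sqrt{M_j})$. Fact~\ref{fact:rules}(b) gives $\rho_{j+1}$ with scale $\delta_j\sqrt{M_j}$ and cost $O(K_j)$.

\medskip\noindent\emph{The damping along a path.}
On the same box, both derivatives of the right side of \eqref{eq:M} are $O(\sqrt{M_j})$. Hence $M_{j+1}-M_j$ is $O(\sqrt{\delta_jM_j})$, and it has an estimator with that scale and cost $O(K_j)$. The difference $\Sigma_{j+1}-\Sigma_j$ is the expectation of $t\,(M_{j+1}-M_j)(s_i)$ over a uniform $i\in\{0,\dots,t-1\}$. The scale of this random term has second moment
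\[
\frac1t\sum_{i<t}t^2\delta_jM_j(s_i)=t\delta_j\Sigma_j\le\Sigma_j^2 .
\]
Since $r\le2$, Lemma~\ref{lem:ml} gives the difference, and hence $\Sigma_{j+1}$, with scale $\Sigma_j$ and cost $O(K_j)$.

By Proposition~\ref{prop:newton}, the scales in \eqref{eq:state} shrink by at most a constant factor from $j$ to $j+1$. Fact~\ref{fact:rules}(a) completes the induction.
\end{proof}

\section{The Critical Recursion and Its Semilinear Counterpart}\label{sec:critical}

The $2$-spin recursion is non-expanding only after a change of coordinates, and in those coordinates it is not semilinear. It has the following form. Here $\avg$ and $\Var$ are the mean and variance of the $d$ entries of a vector.

\begin{definition}\label{def:damped}
Let $I$ be a closed interval with $J=I+[-2/A,2/A]\subseteq[-A,A]$. A map
\[
F(\bz)=\Psi\bigl(\avg_i\chi(z_i)\bigr),\qquad\bz\in J^d,
\]
is \emph{$A$-damped} if the following hold.
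\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The functions $\chi$ on $J$ and $\Psi$ on $\chi(J)$, and their first three derivatives, are bounded by $A$.
\item $\chi'\ge1/A$, $\Psi'\le-1/A$, and $F(I^d)\subseteq I$.
\item The damping $k(\bz)=-\log\sum_i|\partial_iF(\bz)|$ satisfies $k(\bz)\ge\bigl(\Var(\bz)+F(\bz)^2\bigr)/A$ on $J^d$.
\end{enumerate}
\end{definition}

Fix such a map and a tree with leaf values in $I$. Let $z$ be the function that has these leaf values and satisfies $z(s)=F(z(s1),\dots,z(sd))$ at internal nodes.

\begin{theorem}[General version of Theorem~\ref{thm:probe}]\label{thm:main}
The root value of $z$ can be estimated to additive error $\eps$, with probability at least $3/4$, using $\eps^{-C}$ non-adaptive probes and other operations.
\end{theorem}

We begin with two simple consequences of the definition.

\begin{lemma}\label{lem:basic}
Let $\bz,\bz'\in J^d$, and put $\ell_i=\chi'(z_i)/\avg_j\chi'(z_j)$, so that $|\partial_iF(\bz)|=\ee^{-k(\bz)}\ell_i/d$.
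\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The difference $D=|F(\bz)-F(\bz')|$ satisfies $D+cD^3\le\|\bz-\bz'\|_\infty$.
\item We have $\Var(\ell)\le C\Var(\bz)$. For every $q\ge2$ and every nonnegative vector $w$,
\[
\avg_i\ell_iw_i\le\bigl(1+C\Var(\bz)/q\bigr)(\avg_iw_i^q)^{1/q}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Parameterize the segment from $\bz$ to $\bz'$ by $t\in[0,1]$. Then $(1+F^2/A)\,|\mathrm dF/\mathrm dt|\le\|\bz-\bz'\|_\infty$. This gives (a), because the integral of $x^2$ over an interval of length $D$ is at least $D^3/12$. The first claim in (b) holds since $\chi'$ is Lipschitz and bounded below. For the second, the inequalities of Jensen and Cauchy--Schwarz give
\[
\avg\ell w\le(\avg\ell w^{q/2})^{2/q}\le(1+\Var(\ell))^{1/q}(\avg w^q)^{1/q}.\qedhere
\]
\end{proof}

\subsection{Measuring the Error}

Suppose that we have an approximation $a$ to $z$. We will freeze the \emph{differences} between siblings at the values given by $a$, which leaves a semilinear recursion. The error this makes at $s$ is of order $\Var_s(z-a)$. A pointwise bound on this variance is too weak, since it is summed along long paths. We therefore track the sum directly.

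Let $c_0>0$ be a small constant, fixed in the proof of Proposition~\ref{prop:improve}. For $\theta\in(0,1]$, put
\[
\beta_\theta(s)=1-c_0(\theta^2+\Var_sz)\in[0,1].
\]
For a function $\varphi$ on internal nodes, let $\mathcal G_\theta\varphi$ be the function $X$ that vanishes at the leaves and satisfies $X(s)-\beta_\theta(s)\E_sX=\varphi(s)$ at internal nodes. The map $\mathcal G_\theta$ is linear and monotone. For $\varphi\ge0$, define $\|\varphi\|_\theta=\max_s\mathcal G_\theta\varphi(s)$.

\begin{lemma}\label{lem:norm}
We have $\|\theta^2+\Var_\bullet z\|_\theta\le1/c_0$. If $\eta\le\theta$ and $\varphi\ge0$, then $\|\varphi\|_\theta\le\|\varphi\|_\eta\le(\theta/\eta)^2\|\varphi\|_\theta$.
\end{lemma}
\begin{proof}
The first bound follows by induction from the leaves, and it implies $\|1\|_\eta\le1/(c_0\eta^2)$. The others then follow from the identity
\[
\mathcal G_\eta\varphi-\mathcal G_\theta\varphi=c_0(\theta^2-\eta^2)\,\mathcal G_\eta\bigl[\E_\bullet\mathcal G_\theta\varphi\bigr].\qedhere
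\]
\end{proof}

We say that $a$ is \emph{$\theta$-accurate} if it agrees with $z$ at the leaves and
\[
\|z-a\|_\infty\le\theta,\qquad\|\Var_\bullet(z-a)\|_\theta\le\theta^2 .
\]

\subsection{One Round of Refinement}

Let $a$ be $\theta$-accurate, where $\theta\le1/(2A)$. To stay inside $J$, we use the cutoff $\zeta(y)=y\,(1+(Ay)^4)^{-1/4}$. It satisfies $|\zeta|\le1/A$, $|\zeta(y)-y|\le C|y|^5$ and $\zeta'(y)=(1+(Ay)^4)^{-5/4}$.

\begin{algorithm}[h]
\DontPrintSemicolon
Define the weights $\ell(si)=\chi'(a(si))/\E_s[\chi'(a)]$, and let $Pf(s)=\E_s[\ell f]$\;
Define $h_s(y)=\Psi\bigl(\E_s[\chi(a+\zeta(y-Pa(s)))]\bigr)$\;
\Return the function $u={\tt NewtonSchedule}(\theta^4)$ for this recursion\;
\caption{${\tt Refine}(a,\theta)$}\label{alg:refine}
\end{algorithm}

\begin{proposition}\label{prop:cost}
Algorithm~\ref{alg:refine} defines a semilinear recursion whose constant depends only on $A$. If $a$ has an estimator with scale $1$ and cost $K$, then $u$ has one with scale $1$ and cost $K\theta^{-C}$.
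\end{proposition}
\begin{proof}
Let $\mathbf a=(a(s1),\dots,a(sd))$ and $t=y-Pa(s)$. Then
\[
k_s(y)=k(\mathbf a+\zeta(t)\mathbf 1)+\tfrac54\log(1+(At)^4),
\]
where $k(\bz)=-\log|\Psi'(\avg_i\chi(z_i))|-\log\avg_i\chi'(z_i)$. So $h_s$, $k_s(0)$ and $k_s''$ are bounded. Condition (iii) gives
\begin{equation}\label{eq:modeldamp}
k_s(y)\ge\bigl(\Var_sa+h_s(y)^2\bigr)/A,
\end{equation}
and $\Var_s\ell\le C\Var_sa$ by Lemma~\ref{lem:basic}(b). This proves \eqref{eq:semi}.

Each of $\ell$, $Pa$, $h_s(y)$ and $k_s(y)$ is built from $a$ by a constant number of Lipschitz maps and averages of bounded quantities over children. By Fact~\ref{fact:rules} and Lemma~\ref{lem:ml}, each has an estimator with scale $1$ and cost $O(K)$, whose probes do not depend on $y$. Now apply Theorem~\ref{thm:semi}.
\end{proof}

Put $e=z-a$ and $\tau(s)=\Var_se+\theta^2(\theta^2+\Var_sz)$. By Lemma~\ref{lem:norm}, we have $\|\tau\|_\theta\le C\theta^2$. We next show that the true solution nearly satisfies the semilinear recursion.

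\begin{proposition}\label{prop:consistent}
At every internal node, $|z(s)-h_s(Pz(s))|\le C\tau(s)$.
\end{proposition}
\begin{proof}
Let $\xi=Pe(s)$, so that $|\xi|\le\theta$ and $|\zeta(\xi)-\xi|\le C\theta^5$. It suffices to show that $\E_s[\chi(z)]-\E_s[\chi(a+\xi)]=O(\tau)$.

On the children of $s$, write $z=a+\xi+o$ with $o=e-\xi$. Then $\E_s[\ell o]=0$. Since $|\xi-\E_se|\le\sqrt{\Var_s\ell\,\Var_se}$, we also have $\E_s[o^2]\le C\Var_se$. Taylor's theorem gives
\[
\E_s[\chi(z)]-\E_s[\chi(a+\xi)]=\E_s[\chi'(a)]\cdot\E_s[\ell\,o\,\psi(a)]+O(\Var_se),\qquad\psi(x):=\frac{\chi'(x+\xi)}{\chi'(x)}.
\]
Because $(\log\chi')''$ is bounded, $\psi$ is $C\theta$-Lipschitz. Because $\E_s[\ell o]=0$, we may replace $\psi(a)$ by $\psi(a)-\psi(\E_sa)$. So the first term has absolute value at most
\[
C\theta\sqrt{\Var_sa\,\Var_se}\le C(\Var_se+\theta^2\Var_sa).
\]
Finally, $\Var_sa\le2\Var_sz+2\Var_se$.
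\end{proof}

\begin{proposition}\label{prop:improve}
There is a constant $\theta_0>0$ such that, if $\theta\le\theta_0$, then $u$ is $\theta^{5/4}$-accurate.
\end{proposition}
\begin{proof}
Put $\eta=\theta^{4/3}$, $f=z-u$ and $S=\|f\|_\infty$. Then $\eta^3\le\tau$, and Lemma~\ref{lem:norm} gives
\begin{equation}\label{eq:tau}
\|\tau\|_\eta\le C\theta^4/\eta^2=C\eta .
\end{equation}
Fix an internal node $s$, and let $D=|h_s(Pz(s))-h_s(Pu(s))|\le C$. By Proposition~\ref{prop:consistent} and Theorem~\ref{thm:semi},
\begin{equation}\label{eq:fD}
|f(s)|\le D+C\tau(s).
\end{equation}

We first bound $S$. The inverse of $h_s$ has slope $\ee^{k_s}$ in absolute value. Integrating \eqref{eq:modeldamp} therefore gives
\[
|Pf(s)|\ge D(1+c\Var_sa)+cD^3 .
\]
Now use $D^3\ge\eta^2D-\eta^3$ and $\Var_sa\ge\frac12\Var_sz-\Var_se$. For a constant $c_1>0$, this yields
\[
D\bigl(1+c_1(\Var_sa+\Var_sz+\eta^2)\bigr)\le|Pf(s)|+C\tau(s).
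\]
By Lemma~\ref{lem:basic}(b), there is a constant $q\ge2$ with $|Pf(s)|\le(1+c_1\Var_sa)(\E_s|f|^q)^{1/q}$. The variances are bounded, and $c_1$ does not depend on $c_0$. So we may fix $c_0$ small enough that
\[
|f(s)|\le\beta_\eta(s)\,(\E_s|f|^q)^{1/q}+C\tau(s).
\]
If $0\le x\le S$ and $x\le y+t$ with $y,t\ge0$, then $x^q\le y^q+qS^{q-1}t$. Hence
\[
|f(s)|^q-\beta_\eta(s)\,\E_s|f|^q\le CS^{q-1}\tau(s).
\]
Applying $\mathcal G_\eta$ and using \eqref{eq:tau} gives $S^q\le CS^{q-1}\eta$, that is, $S\le C\eta$.

We now bound the variance. From \eqref{eq:fD} and $D\le|Pf(s)|$ we get
\[
|f(s)|\le|\E_sf|+C\sqrt{\Var_sa\,\Var_sf}+C\tau(s).
\]
The same elementary inequality, now with exponent $2$, gives
\begin{align*}
f(s)^2&\le\E_s[f^2]-\Var_sf+CS\sqrt{\Var_sa\,\Var_sf}+CS\tau(s)\\
&\le\E_s[f^2]-\tfrac12\Var_sf+CS^2\Var_sa+CS\tau(s).
\end{align*}
Since $\Var_sa\le2\Var_sz+2\tau(s)$, $\E_s[f^2]\le S^2$ and $S\le C$, it follows that
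\[
\tfrac12\Var_sf+\bigl(f(s)^2-\beta_\eta(s)\E_s[f^2]\bigr)\le CS^2(\eta^2+\Var_sz)+CS\tau(s).
\]
Apply $\mathcal G_\eta$. The term in parentheses on the left becomes $f^2\ge0$. So Lemma~\ref{lem:norm} and \eqref{eq:tau} give $\|\Var_\bullet f\|_\eta\le C\eta^2$. The claim follows, because $\|\cdot\|_{\theta^{5/4}}\le\|\cdot\|_\eta$ and $\eta/\theta^{5/4}\to0$ as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from a fixed value in $I$ at every internal node, and apply $F$ simultaneously at all internal nodes $t$ times. By Lemma~\ref{lem:basic}(a), the maximum errors $S_t$ satisfy $S_{t+1}+cS_{t+1}^3\le S_t$. Hence $S_t=O(t^{-1/2})$. For a constant $t$, the resulting function $a_0$ has $\|z-a_0\|_\infty\le\sqrt{c_0}\,\theta_0^2$, so it is $\theta_0$-accurate by Lemma~\ref{lem:norm}. By Fact~\ref{fact:rules} and Lemma~\ref{lem:ml}, it has an estimator with scale $1$ and constant cost.

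Now let $a_{i+1}={\tt Refine}(a_i,\theta_i)$ and $\theta_{i+1}=\theta_i^{5/4}$, and stop at the first $i$ with $\theta_i\le\eps/2$. The numbers $\log(1/\theta_j)$ grow geometrically, so
\begin{equation}\label{eq:sum}
\sum_{j<i}\log(1/\theta_j)=O(\log(1/\eps)).
\end{equation}
By Propositions~\ref{prop:cost} and~\ref{prop:improve}, the function $a_i$ is within $\eps/2$ of $z$, and it has an estimator with scale $1$ and cost $\eps^{-C}$. We run this estimator at the root with accuracy $\eps/2$.
\end{proof}

\section{Applications}\label{sec:app}

For a fixed positive gap, \cite{HKLYZ26} already gives counting and sampling in $O(\log^2(n/\eps))$ depth on admissible graphs. Its constants depend only on $\gamma_1$, $\gamma_2$ and the gap. The hard-core model has gap at least $\delta$ whenever $\lambda/\lambda_c\le(1-\delta)(1+\frac{\delta}{\Delta-2})^{-\Delta}$, so its gap is at least $1/10$ when $\lambda\le\lambda_c/2$. It therefore remains to treat two cases, and we assume from now on that one of them holds:
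\begin{equation}\label{eq:cases}
\text{a fixed critical system, or the hard-core model with }\lambda_c(\Delta)/2\le\lambda\le\lambda_c(\Delta).
\end{equation}
In the second case we may take $\Delta\le\max\{3,n\}$, since $\lambda_c$ is decreasing.

\subsection{Approximate Counting}

For $\Lambda\subseteq V$, $\sigma\in\{-1,+1\}^\Lambda$ and $v\notin\Lambda$, let $p_v(\sigma)$ be the probability that $v$ has spin $+1$, given $\sigma$, after the edges inside $\Lambda$ are deleted. This is defined for every $\sigma$, and it is the usual conditional marginal when $\sigma$ is feasible. Put $R_v=p_v/(1-p_v)$.

The \emph{self-avoiding walk tree} at $v$ consists of the non-backtracking walks from $v$, each stopped when it reaches a pinned or previously visited vertex. A node inherits the field or the pin of its last vertex. A walk that closes a cycle is pinned according to the order of the two cycle edges at the repeated vertex. Weitz's theorem \cite{Wei06} (see \cite{LLY13,CLV20} for general $2$-spin systems) states that $R_v$ equals the marginal ratio at the root of this tree. It remains true when each vertex has its own field $\lambda_v$.

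Give a node whose subtree has marginal ratio $R$ the value $x=d\log\frac{R+\gamma_2}{\gamma_1R+1}$. The tree recursion becomes
\begin{equation}\label{eq:g}
x(s)=g(\E_sx),\qquad g(y)=d\log\frac{\lambda\ee^{-y}+\gamma_2}{\gamma_1\lambda\ee^{-y}+1},\qquad\log R_v=\log\lambda-\frac1d\sum_{w}x(w),
\end{equation}
where $w$ ranges over the at most $d+1$ children of the root. We turn the subtree at each $w$ into a tree in the sense of Section~\ref{sec:newton}, as follows.
\begin{itemize}[itemsep=0pt]
\item Nodes pinned to $-1$ and $+1$ are leaves with values $d\log\gamma_2$ and $d\log(1/\gamma_1)$, respectively.
\item If $\gamma_1=0$, a node with a child pinned to $+1$ is instead made a leaf pinned to $-1$. If this happens at the root, then $R_v=0$ and there is nothing to estimate.
\item Missing children are added as leaves of value $0$. On an admissible graph, this occurs only when $\gamma_2\le1$.
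\end{itemize}

\begin{lemma}\label{lem:potential}
In the cases \eqref{eq:cases}, there is a smooth increasing function $\Phi$ such that $\chi=\Phi^{-1}$ and $\Psi=\Phi\circ g$ define an $A$-damped map, and $\Phi$ sends all the leaf values above into $I$. For the hard-core model, $A$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:impl}
On these trees, the algorithm of Theorem~\ref{thm:main} runs in $O(\log^2(n/\eps))$ depth using $(n/\eps)^{O(1)}$ processors.
\end{lemma}

We defer the proofs to Appendices~\ref{app:facts} and~\ref{app:impl}. Note that $z=\Phi(x)$ satisfies the recursion of Section~\ref{sec:critical}.

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
Theorem~\ref{thm:main} estimates each $x(w)=\chi(z(w))$. Sample $O(\eps^{-2})$ of the $d+1$ child positions of the root, counting an empty position as $0$. Estimate each sampled value to within $c\eps$, with failure probability $c\eps^2$. By \eqref{eq:g}, this determines $\log R_v$, and hence $p_v$, to within $\eps$. (When $\gamma_1=0$, probes refer to the tree with the forced spins pinned as above.)
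\end{proof}

In particular, a single marginal can be estimated sequentially in time $(\Delta/\eps)^{O(1)}$, independent of $n$. Indeed, by Lemma~\ref{lem:basic}(a) we may cut the tree at depth $O(\eps^{-2})$, and a probe then follows a walk of at most that length.

For the parallel algorithms, we estimate every $x(w)$ and take medians. For any $\eta\in(0,1/2)$, this gives
\begin{equation}\label{eq:marg}
\log(1+R_v(\sigma))\ \text{ and }\ p_v(\sigma)\ \text{ to within $\eta$, with probability at least $1-\eta$,}
\end{equation}
in $O(\log^2(n/\eta))$ depth using $(n/\eta)^{O(1)}$ processors.

\begin{proof}[Proof of Theorems~\ref{thm:hardcore} and~\ref{thm:twospin}: counting]
We use the standard self-reduction \cite{JVV86}. Order the vertices as $v_1,\dots,v_n$, and let $\sigma_j$ pin $v_1,\dots,v_{j-1}$ to $-1$. The all-minus configuration has weight $\gamma_2^m$, so
\[
Z=\gamma_2^m\prod_{j=1}^n\bigl(1+R_{v_j}(\sigma_j)\bigr).
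\]
Estimate all the factors in parallel, using \eqref{eq:marg} with $\eta=\eps/(4n)$.
\end{proof}

\subsection{Approximate Sampling}

The usual reduction from sampling to counting reveals the spins one at a time. We reveal them in a random order, and find the outcome by fixed-point iteration with shared randomness, as in \cite{LY22,AGR24}. The total influence of a vertex is unbounded at the threshold. However, it becomes small once a random set of vertices is pinned, whatever their spins are.

\begin{lemma}\label{lem:influence}
Let $1\le j<n$, let $\eta\in(0,1/2)$, and let $\Lambda$ be a uniformly random set of $j$ vertices. With probability at least $1-\eta$, all $\sigma,\sigma'\in\{-1,+1\}^\Lambda$ satisfy
\begin{equation}\label{eq:inf}
\sum_{v\notin\Lambda}|p_v(\sigma)-p_v(\sigma')|\le C\,\frac nj\log\frac n\eta\cdot|\{u:\sigma_u\ne\sigma'_u\}| .
\end{equation}
\end{lemma}
\begin{proof}
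For adjacent vertices $u,w$ and $0\le t<n$, let $N_t(u,w)$ count the self-avoiding paths $u,w_0,\dots,w_t$ with $w_0=w$ and all $w_i\notin\Lambda$. Its expectation is at most $d^t\ee^{-jt/n}$. By Markov's inequality and a union bound, with probability at least $1-\eta$ we have
\[
N_t(u,w)/d^t\le\min\{1,\ n^3\ee^{-jt/n}/\eta\}\qquad\text{for all }u,w,t.
\]
Assume this. By the triangle inequality, it suffices to treat $\sigma,\sigma'$ that differ at one vertex $u$.

Delete the edges inside $\Lambda$ and unpin $u$. Then $|p_v(\sigma)-p_v(\sigma')|=|\partial\log R_u/\partial\log\lambda_v|$. As in \cite{CLV20}, we compute this derivative on the self-avoiding walk tree at $u$, by summing over the copies of $v$. The derivative of $x(s)$ with respect to the logarithm of the field at $s$ is $|g'|\le C$. Hence \eqref{eq:g} gives
\[
\sum_{v\notin\Lambda}|p_v(\sigma)-p_v(\sigma')|\le\frac Cd\sum_w\sum_{s}\Bigl|\frac{\partial z(w)}{\partial z(s)}\Bigr| ,
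\]
where $s$ ranges over the internal nodes of the subtree at $w$.

By Lemma~\ref{lem:basic}(b) and condition (iii) of Definition~\ref{def:damped}, there is a constant $q$ such that $\sum_i|\partial_iF|\,b_i\le(\avg_ib_i^q)^{1/q}$ for all nonnegative $b$. Induction over the levels shows that the nodes $s$ at depth $t$ below $w$ contribute at most $(N_t(u,w)/d^t)^{1/q}$ to the inner sum. Summing over $t$ and $w$ gives \eqref{eq:inf}.
\end{proof}

\begin{algorithm}[h]
\DontPrintSemicolon
Draw a uniformly random order $v_1,\dots,v_n$ of $V$, and independent uniform $U_1,\dots,U_n\in[0,1]$\;
Set $X^0=(-1,\dots,-1)$ and $T=\lceil C\log^2(n/\eps)\rceil$\;
\For{$t=0,\dots,T-1$}{
For all $j$ in parallel, set $X^{t+1}_j=+1$ if $U_j\le p_{v_j}(X^t_1,\dots,X^t_{j-1})$, and $X^{t+1}_j=-1$ otherwise\;}
\Return the configuration that gives each $v_j$ the spin $X^T_j$\;
\caption{${\tt ParallelSample}(G,\eps)$}\label{alg:sample}
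\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:hardcore} and~\ref{thm:twospin}: sampling]
First suppose that Algorithm~\ref{alg:sample} uses exact marginals. Define $X$ sequentially by setting $X_j=+1$ if and only if $U_j\le p_{v_j}(X_1,\dots,X_{j-1})$. Then $X$ is an exact sample from $\mu$.

Let $\mathcal E_j$ be the event that \eqref{eq:inf} holds with $\eta=\eps/(3n)$ for each of the sets $\{v_1,\dots,v_i\}$ with $1\le i\le\min\{j,n-1\}$. The event $\mathcal E_n$ has probability at least $1-\eps/3$. Put
\[
D_t(j)=\E\bigl[\mathbf 1_{\mathcal E_j}\cdot|\{i\le j:X^t_i\ne X_i\}|\bigr].
\]
Condition on $v_1,\dots,v_i$ and $U_1,\dots,U_i$. These determine $\mathcal E_i$, and the first $i$ coordinates of $X$ and of every $X^t$. The vertex $v_{i+1}$ is uniform among the remaining $n-i$ vertices, and $U_{i+1}$ is independent of it. Also, $X^{t+1}_1=X_1$. So \eqref{eq:inf} gives
\[
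D_{t+1}(j)\le\sum_{i=1}^{j-1}\alpha_iD_t(i),\qquad\text{where }\alpha_i=\frac{Cn\log(n/\eps)}{i(n-i)}.
\]
Iterating produces a sum over strictly decreasing sequences of indices, so $D_T(n)\le n(\sum_i\alpha_i)^T/T!$. Since $\sum_i\alpha_i=O(\log n\cdot\log(n/\eps))$, this is at most $\eps/3$ for our choice of $T$. Thus $X^T=X$ with probability at least $1-2\eps/3$.

Now replace each marginal by an independent estimate \eqref{eq:marg} with $\eta=\eps/(9nT)$. The run departs from the exact run only if an estimate fails, or some $U_j$ lies within $\eta$ of one of its $T$ thresholds in the exact run. These thresholds are independent of $U_j$. So a departure has probability at most $3\eta nT=\eps/3$. Each of the $T$ rounds has depth $O(\log^2(n/\eps))$.
\end{proof}

\appendix

\section{Facts about the Tree Recursion}\label{app:facts}

Here we prove Lemma~\ref{lem:potential}. First take a critical system, and let $x^*$ be the fixed point of $g$. Since $g$ is conjugate to $T_d$, we have $g'(x^*)=-1$. Writing $R=\lambda\ee^{-y}$, direct differentiation gives
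\[
-g'(y)=\frac{d(1-\gamma_1\gamma_2)R}{(R+\gamma_2)(\gamma_1R+1)}=Q(g(y)),\qquad Q(x):=\frac{d\,(\ee^{x/d}-\gamma_2)(\ee^{-x/d}-\gamma_1)}{1-\gamma_1\gamma_2}.
\]
In particular, $0<-g'<d$. The function $Q$ satisfies $Q''<0$, it is positive exactly on the range of $g$, and its zeros are simple.

\begin{fact}\label{fact:schwarz}
On every compact interval, $Q(y)Q(g(y))\le1-c(y-x^*)^2$ for some $c>0$.
\end{fact}
\begin{proof}
We use the classical argument based on the Schwarzian derivative $\mathcal Sg=g'''/g'-\frac32(g''/g')^2$. It obeys $\mathcal S(f\circ g)=(\mathcal Sf\circ g)(g')^2+\mathcal Sg$ and vanishes on M\"obius maps. Since $g$ is composed of an exponential, a M\"obius map and a logarithm,
\[
\mathcal Sg=\tfrac12\bigl((g'/d)^2-1\bigr)<0 .
\]
So $H=g\circ g$ has $\mathcal SH<0$, and $\bigl((H')^{-1/2}\bigr)''=-\frac12(H')^{-1/2}\,\mathcal SH>0$. From $g'(x^*)=-1$ we get $H'(x^*)=1$ and $H''(x^*)=0$. Hence $H'<1$ away from $x^*$, and $H'''(x^*)<0$.

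If $y=g(t)$, then $Q(y)Q(g(y))=H'(t)$. If $y$ is outside the range of $g$, the product is nonpositive. So the product attains the value $1$ only at $x^*$, where its second derivative is negative. The claim follows by compactness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $I_0=[d\log\gamma_2,\,x_+]$. Here $x_+=d\log(1/\gamma_1)$ if $\gamma_1>0$, and otherwise $x_+$ is any number at least $\max\{0,g(d\log\gamma_2)\}$. Then $g(I_0)\subseteq I_0$, and $I_0$ contains all the leaf values. For a small constant $\nu>0$, define
\[
f(x)=\sqrt{Q(x)+\nu(x-x^*)^2},\qquad\Phi(x)=\int_{x^*}^x\frac{\mathrm dt}{f(t)}.
\]
The function $f$ is smooth and positive on a neighborhood of the closure of the range of $g$. Writing $W=f^2$, the sign of $f''$ is that of $2WW''-(W')^2$. This expression is negative throughout $I_0$ when $\nu=0$, and hence also when $\nu$ is small. By Fact~\ref{fact:schwarz}, we may therefore fix $\nu$, and then a closed interval $J_0$ containing $I_0$ in its interior, such that
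\[
f\ge c,\qquad f''\le-c,\qquad Q(g(y))f(y)^2\le1-c(y-x^*)^2\qquad\text{on }J_0 .
\]
Take $I=\Phi(I_0)$, and take $A$ large enough that $J\subseteq\Phi(J_0)$. Conditions (i) and (ii) of Definition~\ref{def:damped} hold by compactness.

For (iii), let $x_i=\chi(z_i)$ and $y=\avg_ix_i$. Using $\chi'(z_i)=f(x_i)$, $f\ge\sqrt Q$ on the range of $g$, and the strong concavity of $f$, we get
\[
\sum_i|\partial_iF(\bz)|=\frac{Q(g(y))}{f(g(y))}\,\avg_if(x_i)\le\sqrt{Q(g(y))}\,f(y)\,\bigl(1-c\Var(x)\bigr).
\]
Hence $k(\bz)\ge c\bigl((y-x^*)^2+\Var(x)\bigr)$. Since $|F(\bz)|=|\Phi(g(y))|\le C|y-x^*|$ and $\Var(\bz)\le C\Var(x)$, condition (iii) follows.

It remains to check uniformity for the hard-core model. At $\lambda=\lambda_c$,
\[
g(y)=d\log(1+\lambda_c\ee^{-y}),\quad Q(x)=d(1-\ee^{-x/d}),\quad d\lambda_c=(1-\tfrac1d)^{-d-1}\le8,\quad x^*=-d\log(1-\tfrac1d).
\]
We may take $I_0=[0,8]$. These expressions extend smoothly to all real values $1/d\in[0,1/2]$. At $1/d=0$ they become $g(y)=\ee^{1-y}$, $Q(x)=x$ and $x^*=1$. The strict inequalities $g'<0$, $\mathcal Sg<0$ and $2QQ''-(Q')^2<0$ hold on this whole compact range. So all the constants above can be chosen independently of $d$.

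Finally, let $\lambda=\vartheta\lambda_c$ with $\vartheta\in[1/2,1]$, and write $g_\vartheta$ for its recursion. Keep $x^*$, $f$ and $\Phi$ from the critical case. The function $Q$ does not depend on $\lambda$, and with $R=\lambda_c\ee^{-y}\le C$,
\[
Q(g_\vartheta(y))=Q(g(y))\Bigl(1-\frac{1-\vartheta}{1+\vartheta R}\Bigr).
\]
The same calculation now gives $k(\bz)\ge c\bigl((y-x^*)^2+\Var(x)+1-\vartheta\bigr)$, while $|F(\bz)|\le C(|y-x^*|+1-\vartheta)$. So (iii) holds, and (i) and (ii) again hold by compactness.
\end{proof}

\section{Parallel Implementation of the Estimator}\label{app:impl}

\begin{proof}[Proof of Lemma~\ref{lem:impl}]
Unrolling the recursive calls gives a circuit of size $\eps^{-O(1)}$, whose shape does not depend on the tree. Its gates are sums, medians, and fixed functions of $O(1)$ numbers. Each use of Fact~\ref{fact:rules} or Lemma~\ref{lem:ml} adds $O(1)$ layers.

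This is also true when $h_s$ or $k_s$ is evaluated at an estimated point. In Proposition~\ref{prop:cost}, the calls to the estimator for $a$ do not depend on that point. They can run concurrently with its computation, and the point then passes through only $O(1)$ further layers. So ${\tt Refine}(a,\theta)$ adds $O(\log(1/\theta))$ layers, and by \eqref{eq:sum} there are $O(\log(1/\eps))$ layers in total. We generate the random words from the top down, answer all the probes, and evaluate the gates from the bottom up. Each layer takes $O(\log(n/\eps))$ depth.

\smallskip\noindent\emph{Probes.}
Words longer than $n+1$ lie outside the tree and need not be written down. Each letter acts as a partial map on the directed edges of $G$, sending an edge to the corresponding non-backtracking successor. A parallel prefix computation composes these maps and recovers the walk encoded by a word. We then test every position in parallel for a missing, pinned or repeated vertex and, if $\gamma_1=0$, for a child pinned to $+1$. The first such position determines the answer. This takes $O(\log n)$ depth and $n^{O(1)}$ processors.

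\smallskip\noindent\emph{Precision.}
Along any chain of recursive calls, the accuracy parameter shrinks by a constant factor per layer, and by one factor $\theta^{O(1)}$ per round of refinement. So it is always at least $\eps^{O(1)}$. Every quantity being estimated is at most $\eps^{-O(1)}$ times its scale. We may therefore use floating-point numbers with $O(\log(n/\eps))$ bits in both mantissa and exponent. The rounding error of each call is then a small fraction of the error it is permitted.

The functions $\chi$, $\Psi$, $\zeta$ and their derivatives are needed only on bounded intervals, to absolute error $\eps^{O(1)}$. They are elementary, or are obtained from elementary functions by integration and inversion, so they can be tabulated in advance within the stated bounds. Finally, uniform letters, uniform indices and geometric lengths can be generated from fair bits to any inverse-polynomial total variation error. A constant number of repetitions restores the success probability to $3/4$.
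\end{proof}

\end{document}
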